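\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of the Alexandrov theorem for doubly periodic
  surfaces in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A surface of $\H^2\times\R$ is doubly periodic when it is preserved by
a discrete group of isometries isomorphic to $\Z^2$. Here the group is
generated by a vertical translation and a translation along a geodesic
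of $\H^2$. The quotient $\M$ contains a totally geodesic torus
$\T(0)$, and the tori equidistant from $\T(0)$ have constant mean
curvature.

Using the reflection method of A.~D.~Alexandrov~\cite{Ale},
W.-T.~Hsiang and W.-Y.~Hsiang~\cite{HsHs} showed that the compact
embedded constant mean curvature surfaces of $\H^2\times\R$ are
rotational spheres. L.~Mazet, M.~M.~Rodr\'\i guez and
H.~Rosenberg~\cite[Theorem~3.1]{MRR} solved the same problem in $\M$:
such a surface is an equidistant torus, a rotational sphere, the
quotient of a vertical unduloid, or a symmetric bigraph over a part of
$\T(0)$. A.~Menezes~\cite{Men} adapted their argument to parabolic
translations.

In this paper we give a simpler proof of the theorem of~\cite{MRR}
(Theorem~\ref{thm:main}). The point is that spheres, unduloids and
bigraphs all come from one statement about $\H^2\times\S^1$
(Proposition~\ref{prop:sym}). It says that a region with connected
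constant mean curvature boundary, at bounded distance from a vertical
geodesic annulus, is symmetric in that annulus, unless its boundary is
compact and centered off it. Applied to the lift of $\T(0)$, this gives
the bigraphs. Applied to all the annuli through the center, it gives
the spheres and the unduloids. The statement is proved by maximizing
one continuous function on a compact set. The tori and the minimal
case are settled together by the second derivative test.

Several steps of the proof in~\cite{MRR} thus disappear. There is no
separate reflection argument for compact lifts, and no appeal to the
classification of rotational surfaces. There is no barrier argument for
minimal surfaces, and the direction of the mean curvature vector is not
tracked. Nor do we need to ask whether the surface crosses $\T(0)$, or
to find a contact point for the reflection in $\T(0)$: that symmetry
follows from two opposite inclusions. The only result we quote, apart
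from textbook geometry and topology, is the analyticity of solutions of
analytic elliptic equations.

The proof is still based on Alexandrov's reflections. From~\cite{MRR}
we keep the lift to $\H^2\times\S^1$, the separation argument, the
comparison with the tori (which Menezes also performs first), and the
observation that a mirror at positive distance from the lift of $\T(0)$
forces compactness. Maximizing midpoints is a variant of the Alexandrov
function of N.~Korevaar, R.~Kusner and B.~Solomon~\cite{KKS}, used in
$\H^2\times\R$ by Mazet~\cite[Section~4.1]{Maz}. In our version a
single closed condition covers interior and boundary contact, so no
semicontinuity lemma is required. Locating mirrors by the center of
mass is a classical device.

Section~\ref{sec:prelim} contains the notation and the tangency
principle. The theorem is stated and proved in Section~\ref{sec:alex}.

\section{Preliminaries}\label{sec:prelim}

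\subsection{Notation}

Surfaces are smooth, connected and without boundary. An $H$-surface is
a surface $S$ with a unit normal $N$ for which $\Div_S N$ is the
constant $2H$. We write $t$ for the height in $\H^2\times\R$ or
$\H^2\times\S^1$. Functions, vector fields and isometries of $\H^2$ are
extended to these products independently of $t$.

Given a geodesic $\g$ of $\H^2$, let $s$ be the signed distance to $\g$
and let $Z=\nabla s$. The orbits of $Z$ are the horizontal geodesics
orthogonal to $\{s=0\}$. With the normal $Z$, the level sets of $s$
have $2H=\tanh s$.

Each geodesic $\beta$ of $\H^2$ orthogonal to $\g$ gives Fermi
coordinates $(\tau,w)$: $w$ is the signed distance to $\beta$, and
$\tau$ is the value of $s$ at the nearest point of $\beta$. The product
metric is $\cosh^2w\,d\tau^2+dw^2+dt^2$, and
\begin{equation}\label{eq:fermi}
  \sinh s=\cosh w\,\sinh\tau .
\end{equation}
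Over $\beta$ we have $\tau=s$ and $\partial_\tau=Z$. The reflections
\[
\sigma_c(\tau,w,t)=(2c-\tau,w,t)
\]
are isometries, and $\sigma_0$ is the reflection in $\{s=0\}$. The
curves on which $(w,t)$ is constant, oriented by increasing $\tau$, are
called $\tau$-lines.

The \emph{center} of a compact surface $S\subset\H^2\times\S^1$ is the
point of the hyperboloid $\H^2\subset\R^{2,1}$ proportional to
$\int_S\pi\,dA$, where $\pi$ is the projection to $\H^2$. Isometries of
$\H^2$ are linear in this model, so those which preserve $S$ fix its
center.

Finally, let $r$ be the distance to a point of $\H^2$. A \emph{vertical
unduloid} is an $H$-surface $\{r=\rho(t)\}$ of $\H^2\times\R$ with
$\rho$ smooth, positive and periodic, possibly constant. The explicit
profiles of the unduloids and of the rotational spheres, which we do
not use, can be found in~\cite{HsHs} and~\cite[Section~3]{Maz}.

\subsection{A result about tangent surfaces}

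The next lemma is the classical tangency principle (see~\cite{Hop}).
We include a proof which treats interior and boundary contact at once.
It uses the fact that smooth solutions of a real analytic elliptic
equation are real analytic~\cite{Mor}.

\begin{lemma}\label{lem:tangent}
  Let $S$ and $S^*$ be properly embedded $H$-surfaces of
  $\H^2\times\S^1$, with the same $H$ and the same normal at a common
  point $q$. In exponential coordinates at $q$, write them locally as
  graphs of functions $u$ and $u^*$ over $T_qS$. If $u^*\le u$ on a
  half-disk centered at the origin, then $S=S^*$.
\end{lemma}

\begin{proof}
  The functions $u$ and $u^*$ solve the same analytic quasilinear
  elliptic equation, so they are analytic. Their difference $v$ solves
  a linear elliptic equation $a^{ij}v_{ij}+b^iv_i+cv=0$ with smooth
  coefficients. If $v\not\equiv0$, its first nonzero homogeneous Taylor
  term $P$ has degree $k\ge2$ and satisfies $a^{ij}(0)P_{ij}=0$. After a
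  linear change of variables, $P=\mathrm{Re}(\alpha z^k)$. Thus $P$, and
  hence $v$, takes both signs on every half-disk centered at the
  origin, contrary to the hypothesis. So $S$ and $S^*$ agree near $q$.
  Being analytic, connected and properly embedded, they coincide.
\end{proof}

\section{The Alexandrov problem for doubly periodic $H$-surfaces}
\label{sec:alex}

Fix a geodesic $\g_0$ of $\H^2$ and $h>0$, and put $\S^1=\R/h\Z$. Let
$\M$ be the quotient of $\H^2\times\S^1$ by a non-trivial translation
along $\g_0$. We begin in $\H^2\times\S^1$, with an arbitrary geodesic
$\g$ and the associated $s$ and $Z$.

\begin{proposition}\label{prop:sym}
  Let $S\subset\H^2\times\S^1$ be a properly embedded $H$-surface which
  bounds a closed region $D$, with outward normal $N$. Assume that $s$
  is bounded on $D$ and, if $S$ is compact, that its center lies on
  $\g$. Then $D$ is symmetric with respect to $\g\times\S^1$, and
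  $\langle N,Z\rangle>0$ on $S\cap\{s>0\}$.
\end{proposition}

\begin{proof}
  Take the coordinates $(\tau,w,t)$ given by any geodesic $\beta$
  orthogonal to $\g$. By~\eqref{eq:fermi}, $\tau$ is bounded on $D$, and
  $D_c=D\cap\{\tau\ge c\}$ is compact for $c>0$.

  By a \emph{pair} we mean two points $(p,q)$ of the same $\tau$-line,
  possibly equal, such that
  \[
  p\in D,\qquad q\in S,\qquad \langle N(q),\partial_\tau\rangle\le0 .
  \]
  Its \emph{midpoint} is the number $(\tau(p)+\tau(q))/2$. We have:
  \begin{equation}\label{eq:incl}
    \text{if no midpoint exceeds $c$, then }\sigma_c(D_c)\subset D.
  \end{equation}
  Indeed, suppose $p\in D_c$ and $\sigma_c(p)\notin D$. Follow the
  $\tau$-line from $\sigma_c(p)$ to $p$, and let $q$ be the first point
  of $D$ that we meet. Then $(p,q)$ is a pair whose midpoint
  exceeds~$c$.

  \begin{claim}\label{cl:mid}
    No midpoint is positive.
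  \end{claim}

  Suppose $c>0$ is a midpoint. A pair with midpoint at least $c$ has one
  point in $D_c$, and the other has the same $(w,t)$ and bounded $\tau$.
  So these pairs form a compact set, and one of them, $(p,q)$, has the
  largest midpoint $m>0$. By maximality, $p$ is the last point of $D$ on
  its $\tau$-line. Hence $p\in S$,
  $\langle N(p),\partial_\tau\rangle\ge0$ and $\tau(q)\le m$.

  The point $q=\sigma_m(p)$ lies on $S$ and on $S^*=\sigma_m(S)$, which
  we orient by the outward normal of $\sigma_m(D)$. By~\eqref{eq:incl},
  $\sigma_m(D)\cap\{\tau\le m\}\subset D$.
  \begin{itemize}
  \item If $\tau(q)<m$, then $\sigma_m(D)\subset D$ near $q$. So the
    normals agree at $q$ and, in the notation of
    Lemma~\ref{lem:tangent}, $u^*\le u$ on a disk.
  \item If $\tau(q)=m$, then $p=q$ and so
    $\langle N(q),\partial_\tau\rangle=0$. Thus $N(q)$ is tangent to the
    totally geodesic mirror $\{\tau=m\}$. The normals again agree at
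    $q$, and $u^*\le u$ on the half-disk corresponding to $\tau\le m$.
  \end{itemize}
  Lemma~\ref{lem:tangent} gives $\sigma_m(S)=S$. Then
  $S\subset D_m\cup\sigma_m(D_m)$ is compact, and its center is fixed by
  $\sigma_m$. This is impossible, since the center lies on
  $\g=\{\tau=0\}$. The claim is proved.

  \medskip

  By Claim~\ref{cl:mid} and~\eqref{eq:incl},
  $\sigma_0(D\cap\{s\ge0\})\subset D$. The hypotheses are unchanged when
  $s$ is replaced by $-s$, so also $\sigma_0(D\cap\{s\le0\})\subset D$.
  Therefore $\sigma_0(D)=D$.

  Finally, given $q\in S$ with $s(q)>0$, choose $\beta$ through
  $\pi(q)$. If $\langle N,Z\rangle\le0$ at $q$, then $(q,q)$ is a pair
  with midpoint $s(q)>0$, which Claim~\ref{cl:mid} excludes.
\end{proof}

For $\g=\g_0$, the function $s$, the field $Z$ and the reflection
$\sigma_0$ pass to $\M$. (This field is called $Z_{\pi/2}$
in~\cite{MRR}.) The level sets of $s$ are tori, denoted by $\T(s)$, and
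the flow of $Z$ identifies $\M$ with $\T(0)\times\R$. A surface is a
\emph{$Z$-bigraph with respect to $\T(0)$} if it is the closure of the
union of the graphs $\{s=f\}$ and $\{s=-f\}$, for a smooth positive
function $f$ on an open subset of $\T(0)$.

\begin{theorem}[Mazet, Rodr\'\i guez and Rosenberg]\label{thm:main}
  Every compact embedded constant mean curvature surface $\Sigma$ of
  $\M$ is one of the following:
  \begin{enumerate}
  \item one of the tori $\T(s)$;
  \item the image of a rotational sphere of $\H^2\times\R$;
  \item the image of a vertical unduloid, possibly a cylinder;
  \item a $Z$-bigraph with respect to $\T(0)$.
  \end{enumerate}
  The only minimal one is $\T(0)$.
\end{theorem}

Examples of the four types are described in~\cite[Section~3]{MRR}. As
in that paper, the proof also shows that in the last case $\Sigma$
meets $\T(0)$ orthogonally.

\begin{proof}
  Let $a$ and $b$ be the minimum and the maximum of $s$ on $\Sigma$. The
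  flow of $Z$ pushes any loop off $\Sigma$, so all loops have
  intersection number $0$ modulo $2$ with $\Sigma$. Hence
  $\M\setminus\Sigma$ has two components. Let $W$ be the closure of the
  one which does not contain $\{s>b\}$, and orient $\Sigma$ by the
  outward normal $N$ of $W$.

  Where $s=b$ we have $N=Z$. At a chosen point where $s=a$, write
  $N=\eps Z$ with $\eps=\pm1$. At the critical points of $s|_\Sigma$ we
  have $\Delta_\Sigma s=\tanh s-2H\langle N,Z\rangle$, so the second
  derivative test gives
  \[
  \tanh b\le 2H\qquad\text{and}\qquad 2\eps H\le\tanh a .
  \]
  If $\eps=1$ or $H=0$, it follows that $\tanh b\le2H\le\tanh a$. Then
  $\Sigma=\T(a)$, and $a=0$ when $H=0$. This gives Case~\textit{1} and
  the assertion on minimal surfaces.

  Assume now $\eps=-1$. Let $S$ be a component of the preimage of
  $\Sigma$ in $\H^2\times\S^1$; it is properly embedded and covers
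  $\Sigma$. As above, $S$ bounds a closed region $D$ disjoint from
  $\{s>b\}$. The outward normal of $D$ is the lift of $N$, because the
  two agree where $s=b$. Since $\eps=-1$, the connected set $\{s<a\}$
  also lies outside $D$. Thus $s$ is bounded on $D$.

  \medskip

  Suppose $S$ is not compact. We apply Proposition~\ref{prop:sym} with
  $\g=\g_0$ and project to $\M$. The reflection in $\T(0)$ preserves
  $\Sigma$ and $N$, and $\langle N,Z\rangle>0$ on $\Sigma\cap\{s>0\}$.
  So, in $\{s>0\}$, an orbit of $Z$ leaves $W$ transversally whenever it
  meets $\Sigma$, and this can happen only once. Hence
  $\Sigma\cap\{s>0\}$ is a smooth graph, and $\Sigma\cap\{s<0\}$ is its
  mirror image. Along $\Sigma\cap\T(0)$ the reflection fixes $N$, so
  $\Sigma$ is orthogonal to $\T(0)$ and is the closure of the two
  graphs. This is Case~\textit{4}.

  \medskip

  Suppose $S$ is compact. Let $o$ be its center and $r$ the distance to
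  $o$. For large $R$, the connected set $\{r>R\}$ misses $S$ and meets
  $\{s>b\}$, so it misses $D$. Thus $D$ is compact, and
  Proposition~\ref{prop:sym} applies to every geodesic $\g$ through $o$.
  The reflections in these geodesics generate all rotations about $o$,
  so $S$ is rotational with axis $\{o\}\times\S^1$. Taking $\g$
  orthogonal to the radius through a given point, we also get
  $\langle N,\nabla r\rangle>0$ away from the axis.

  If $S$ meets the axis, its profile curve is an arc with both ends on
  the axis. Then $S$ is a rotational sphere, which lifts to
  $\H^2\times\R$: this is Case~\textit{2}. If not, each horizontal ray
  from the axis meets $S$ transversally and at most once, since it can
  only leave $D$. The set of rays which meet $S$ is open and closed, so
  all of them do. Hence $S=\{r=\rho(t)\}$ with $\rho$ smooth and
  positive on $\S^1$: this is Case~\textit{3}.
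\end{proof}

\end{document}
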